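# Sum-Capacity of the Cellular Uplink with Weak Interference: Optimality of Treating Interference as Noise and Sub-optimality of Time Division

Claude

*Autonomous unpublished manuscript*

**Abstract.** Treating interference as noise (TIN) achieves the exact sum-capacity of the Gaussian interference channel when the interference is weak enough. The corresponding problem for the cellular uplink has remained open, because there plain TIN is beaten by a combination of TIN and time division (TDMA-TIN), however weak the interference is. We show that TIN with *vector* Gaussian inputs achieves the exact sum-capacity of a generic uplink with any number of cells and at most two users per cell. The interference must lie below a threshold that depends neither on the number of cells nor on the signal-to-noise ratios, provided these are at least one. For two real cells with any number of users, TDMA-TIN with power control is exactly optimal. For every uplink, we determine the sum-capacity to second order in the interference power. For real channels, the second-order coefficient is the quantum value of a Bell functional, and TDMA-TIN attains only its classical value. As a consequence, TDMA-TIN can be strictly sub-optimal with three cells, and the sum-capacity is uncomputable even where TIN is optimal. The converse rests on a dimension-free entropic form of Cramér's decomposition theorem.

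## I. Introduction

A base station that ignores the structure of inter-cell interference needs no knowledge of foreign codebooks and can run a single-cell decoder. This makes treating interference as noise (TIN) the default in practice, and it is natural to ask when nothing is lost by it.

For the Gaussian interference channel (IC), much is known. TIN is optimal within a constant gap under the conditions of [5], [6], and it achieves the exact sum-capacity in the noisy interference regime [2]–[4]. Exact optimality was recently shown for finite-alphabet ICs close to a regular interference-free channel [7].

The uplink behaves differently. Its smallest instance is the PIMAC, in which a point-to-point link interferes with a two-user multiple access channel (MAC). A noisy interference regime for interfering MACs was announced in [8]. However, Chaaban and Sezgin [9] showed that time division inside the MAC strictly improves on plain TIN, and they posed the sum-capacity under weak interference as an open problem. Gherekhloo, Chaaban, Di, and Sezgin [1] found regimes of the PIMAC where this TDMA-TIN scheme is within a constant gap of the sum-capacity, and others where interference alignment beats it. Constant-gap results for larger uplinks appear in [10], [11], and exact results for strong interference in [12]. To our knowledge, the exact sum-capacity was not known on any open set of weak-interference parameters, even for the PIMAC.

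The difficulty is that a base station sees only the sum of its users' signals. Without interference, every way of splitting white Gaussian noise among the users is optimal, and the interference has to select among these splittings. Moreover, non-Gaussian signals can have an almost Gaussian sum and yet look non-Gaussian to a neighboring cell, which that cell can exploit.

In this paper, we compare three variants of TIN: naive-TIN, TDMA-TIN, and vector-TIN. In the last one, each user sends Gaussian vectors with an arbitrary covariance matrix. With $\varepsilon$ denoting the interference power, the results are as follows.

- Vector-TIN is within $O(\varepsilon^3)$ per cell of the sum-capacity of every uplink. It is exactly optimal for small $\varepsilon$ if each cell has at most two users and these differ in the interference powers they cause (Theorem 1).
- For two real cells with any number of such users, TDMA-TIN with power control is exactly optimal (Theorem 1). For the complex PIMAC, two-symbol inputs suffice (Theorem 3).
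- The sum-capacity equals the naive-TIN rate plus $\omega\varepsilon^2/4+O(\varepsilon^3)$, where $\omega$ is a maximum over matrices. TDMA-TIN gives the same maximum over diagonal matrices (Theorem 2).

The genie we use is that of [2]–[4]. The new ingredient of the converse is Lemma 3, which bounds the non-Gaussianity of independent summands by that of their sum. Such stability results go back to Sapogov, and entropic versions with Gaussian smoothing were proved in dimension one in [13]. A converse needs a bound that is linear in the non-Gaussianity of the sum and free of the dimension. Nonlocal games have earlier been built into purpose-made discrete channels [22]. Here they arise in the ordinary Gaussian uplink, and no quantum resource is involved.

Section II introduces the model. Section III treats the general uplink and Section IV the PIMAC. Section V concludes.

*Notation:* Rates are in nats per real dimension. The identity matrix is $\mathbf I$, and inequalities between symmetric matrices are in the semidefinite order. For an $N\times N$ matrix, $\tau(M)=\operatorname{tr}(M)/N$, $\|M\|_2=\tau(M^TM)^{1/2}$, $\|M\|_1=\tau((M^TM)^{1/2})$, and $\|M\|$ is the operator norm. The letter $Z$, with any index, denotes standard Gaussian noise independent of the inputs. We write $x^+=\max\{x,0\}$.

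## II. System Model

There are $L$ cells. Cell $k$ has one receiver and a nonempty set $\mathcal U_k$ of at most $m$ users. Each user has an independent, uniformly distributed message for its own receiver. The channel is static and known to all nodes. The sum-capacity $C_\Sigma$ is the supremum of the sum-rates achievable with vanishing average error probability.

### A. Gaussian Model

Receiver $k$ observes
$$
y_k=\sqrt{\rho_k}\sum_{i\in\mathcal U_k}x_i+\sqrt{\varepsilon}\sum_{i\notin\mathcal U_k}g_{ki}x_i+z_k. \tag{1}
$$
The channel may be real or complex. Per real dimension, the noise has variance one and user $i$ has average power at most $p_i>0$, with $\sum_{i\in\mathcal U_k}p_i=1$. We put $g_{ki}=0$ for $i\in\mathcal U_k$ and assume
$$
\rho_k\ge1,\qquad \sum_k|g_{ki}|\le1,\qquad \sum_i|g_{ki}|\le1. \tag{2}
$$
Every uplink with nonzero direct gains can be scaled to this form, so only $\rho_k\ge1$ is a restriction. Let $a_{ki}=|g_{ki}|^2$ and $b_k=\sum_ia_{ki}p_i$. Then $\rho_k$ is the signal-to-noise ratio and $\varepsilon b_k$ the interference-to-noise ratio at receiver $k$. Throughout,
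$$
0<m\varepsilon\le10^{-4}. \tag{3}
$$

We regard a block of $n$ symbols as a vector in $\mathbb R^N$, where $N=n$ or $N=2n$. A gain $g_{ki}$ acts on $\mathbb R^N$ as $|g_{ki}|$ times an orthogonal matrix. Thus
$$
Y_k=\sqrt{\rho_k}S_k+V_k,\qquad S_k=\sum_{i\in\mathcal U_k}X_i,\qquad V_k=\sqrt\varepsilon\sum_ig_{ki}X_i+Z_k .
$$

### B. Variants of TIN

For a tuple $K=(K_i)$ of $N\times N$ covariance matrices, put
$$
A_k=\sum_{i\in\mathcal U_k}K_i,\qquad B_k=\sum_ig_{ki}K_ig_{ki}^T,
$$
$$
G(K)=\frac1{2N}\sum_k\log\frac{\det(\mathbf I+\rho_kA_k+\varepsilon B_k)}{\det(\mathbf I+\varepsilon B_k)}. \tag{4}
$$
The tuple is *scalar* if every $K_i$ is diagonal, with equal entries on the two coordinates of a complex symbol.

**Definition 1 (Naive-TIN).** All users send with $K_i=p_i\mathbf I$. The sum-rate is
$$
R_{\rm naive}=\frac12\sum_k\log\Big(1+\frac{\rho_k}{1+\varepsilon b_k}\Big).
$$

**Definition 2 (TDMA-TIN).** $R_{\rm TDMA}$ is the supremum of $G(K)$ over all $N$ and all scalar tuples with $\tau(K_i)\le p_i$.

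This is a single-letter optimization over time slots and powers. One active user per cell and slot suffices. Indeed, giving the whole power of a cell to one user, drawn with probability proportional to its power, preserves all average powers, and the rate is convex in the interference. Unlike the version in [1], ours allows power control.

**Definition 3 (Vector-TIN).** $R_{\rm vec}$ is the supremum of $G(K)$ over all $N$ and all tuples with $\tau(K_i)\le p_i$.

## III. TIN in the Cellular Uplink

### A. Regimes under consideration

**Definition 4.** We consider two regimes.

- **Regime 1 (any number of cells).** Every cell has at most two users and $\varepsilon\le c_0\delta$. Here $c_0>0$ is a universal constant, and
$$
\delta=\min_{c:\ \mathcal U_c=\{i,j\},\ i\ne j}\ \sum_k(a_{ki}-a_{kj})^2 ,
$$
with $\delta=1$ if no cell has two users.
- **Regime 2 (any number of users).** There are two cells. Within each cell, the cross gains have distinct magnitudes and are real multiples of one complex number. Moreover, $\varepsilon\le\varepsilon_0$, where $\varepsilon_0>0$ depends only on $m$ and on the smallest gap between the values $a_{ki}$ within a cell.

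The phase condition in regime 2 always holds for real channels.

### B. TIN Optimality

**Theorem 1.** *Every uplink satisfies $R_{\rm vec}\le C_\Sigma\le R_{\rm vec}+\kappa_0L\varepsilon^3$, where $\kappa_0$ is universal. The thresholds in Definition 4 can be chosen so that*
$$
C_\Sigma=\begin{cases}R_{\rm vec}&\text{in regime 1},\\ R_{\rm TDMA}&\text{in regime 2}.\end{cases}
$$

#### 1) Achievability of Theorem 1

Let user $i$ draw its codebook i.i.d. from $\mathcal N(0,K_i)$. Each receiver then faces a vector Gaussian MAC with noise covariance $\mathbf I+\varepsilon B_k$, and the sum-rate $G(K)$ is achievable. Time sharing corresponds to block-diagonal tuples. Hence, if a random tuple $K'$ takes finitely many values and $\mathbb E\,\tau(K_i')\le p_i$, then
$$
\mathbb E\,G(K')\le R_{\rm vec}. \tag{5}
$$
If $K'$ is scalar, (5) holds with $R_{\rm TDMA}$ in place of $R_{\rm vec}$.

#### 2) Converse of Theorem 1

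The converse uses four lemmas. The first three show that non-Gaussian inputs gain at most a multiple of $\varepsilon^3$ times the overlap between the users of a cell. The fourth lets us gain a multiple of $\varepsilon^2$ times that overlap by removing it.

Call a random vector *simple* if it is centered and is the sum of a finitely supported vector and an independent, possibly degenerate, Gaussian vector. Centered codewords are simple. By Fano's inequality, $C_\Sigma$ is at most the supremum of
$$
F(X)=\frac1N\sum_kI(S_k;Y_k)=\frac1N\sum_k\big[h(Y_k)-h(V_k)\big]
$$
over $N$ and over independent simple inputs whose covariances satisfy $\tau(K_i)\le p_i$. Call a tuple *regular* if $\tau(K_i)=p_i$ for all $i$ and $\frac12\mathbf I\le A_k\le3\mathbf I$ for all $k$.

**Lemma 1.** *Any such inputs can be replaced, without decreasing $F$, by independent simple inputs whose covariance tuple is regular. If the original inputs are Gaussian with a scalar tuple, the new ones can be chosen in the same class.*

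*Proof.* See Appendix A. ∎

For a random vector $Y$, let $\mathcal D(Y)=h(Y_G)-h(Y)$, where $Y_G$ is Gaussian with the same mean and covariance. This is the relative entropy between the two laws. Put $D_X(t)=\mathcal D(\sqrt tX+Z)$. We use three standard facts.

- **(P1)** By data processing, $\mathcal D$ does not increase under linear maps or the addition of independent Gaussian vectors. In particular, $\mathcal D(HX+Z)\le\mathcal D(H'X+Z')$ if $H^TH\le H'^TH'$.
- **(P2)** If the $U_i$ are independent with identity covariance and $(w_i)$ is a probability vector, then $\mathcal D(\sum_i\sqrt{w_i}U_i)\le\sum_iw_i\mathcal D(U_i)$. This is the Shannon–Stam inequality [26].
- **(P3)** If $H$ is symmetric and $0\le P\le P'$, then $\operatorname{tr}(HPHP)\le\operatorname{tr}(HPHP')\le\operatorname{tr}(HP'HP')$.

**Lemma 2.** *Independent simple inputs with a regular tuple $K$ satisfy*
$$
NF(X)\le NG(K)-\sum_kD_{S_k}(1/4)+\sum_iD_{X_i}(4\varepsilon).
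$$

*Proof.* Fix $k$ and drop this index. Let $T=(\mathbf I+\varepsilon B)/(2\sqrt\rho)$, so that $T^2\le\mathbf I/2$. Give the receiver the side information
$$
U=\tfrac12S+W,\qquad W=TZ+(\mathbf I-T^2)^{1/2}Z' .
$$
The vector $W$ is standard Gaussian. The difference $U-Y/(2\sqrt\rho)=W-V/(2\sqrt\rho)$ is uncorrelated with both $S$ and $V$. For Gaussian inputs, therefore, $U$ adds nothing to $Y$. Let $I_G$ denote mutual information under Gaussian inputs with the same covariances. Then
$$
I(S;Y)\le I(S;Y,U)=h(Y,U)-h(V,W)=I_G(S;Y)-\mathcal D(Y,U)+\mathcal D(V,W).
$$
By (P1), $\mathcal D(Y,U)\ge\mathcal D(U)=D_S(1/4)$. The vector $Z-TW$ is independent of $W$ and has covariance $\mathbf I-T^2\ge\mathbf I/2$. Hence
$$
\mathcal D(V,W)=\mathcal D(V-TW)\le\mathcal D\Big(\sqrt{2\varepsilon}\sum_ig_{ki}X_i+Z\Big).
$$

Let $U_i$ be $\sqrt{2\varepsilon}X_i$ plus independent $\mathcal N(0,\mathbf I-2\varepsilon K_i)$ noise. Then $U_i$ has identity covariance, and $\mathcal D(U_i)\le D_{X_i}(4\varepsilon)$ by (P1). The vector $\sum_ig_{ki}U_i+(1-\sum_ia_{ki})^{1/2}Z''$ equals $\sqrt{2\varepsilon}\sum_ig_{ki}X_i$ plus Gaussian noise of covariance at most $\mathbf I$. So (P1) and (P2) give $\mathcal D(V,W)\le\sum_ia_{ki}D_{X_i}(4\varepsilon)$. Now sum over $k$ and use (2). ∎

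It remains to pay for the individual terms $D_{X_i}$ with the terms $D_{S_k}$. The following lemma does this.

**Lemma 3.** *Let $X_1,X_2$ be independent simple vectors in $\mathbb R^N$ whose covariances satisfy $K_1+K_2=\mathbf I$, and let $S=X_1+X_2$. For $0<\theta\le1$ and $0<t\le\theta/8$,*
$$
D_{X_1}(t)+D_{X_2}(t)\le\frac{11\,t}{\theta}D_S(\theta)+\frac{145\,t^3}{\theta^2}\operatorname{tr}(K_1K_2).
$$

*Proof.* See Appendix B. ∎

For $i\in\mathcal U_k$, define the overlap
$$
\eta_i=\tau(E_i-E_i^2),\qquad E_i=A_k^{-1/2}K_iA_k^{-1/2}.
$$
Apply Lemma 3, with $\theta=1/8$ and $t=12\varepsilon$, to $\tilde X_i=A_k^{-1/2}X_i$ and $\tilde S_k-\tilde X_i$, where $\tilde S_k=A_k^{-1/2}S_k$. By regularity and (P1),
$$
D_{X_i}(4\varepsilon)\le D_{\tilde X_i}(12\varepsilon),\qquad D_{\tilde S_k}(1/8)\le D_{S_k}(1/4).
$$
Thus $D_{X_i}(4\varepsilon)\le1056\,\varepsilon D_{S_k}(1/4)+\kappa_0\varepsilon^3N\eta_i$ with $\kappa_0=2\cdot10^7$. Since $1056\,m\varepsilon\le1$, Lemma 2 gives
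$$
F(X)\le G(K)+\kappa_0\varepsilon^3\sum_i\eta_i. \tag{6}
$$
As $\sum_{i\in\mathcal U_k}\eta_i\le1$, the first claim of Theorem 1 follows.

The last lemma is a quantitative form of the convexity of (4) in the noise covariance [25].

**Lemma 4.** *Let $K$ be regular. Let $K'$ be a random tuple with $\mathbb EK'=K$ and $A_k'=A_k$ for all $k$. Then*
$$
\mathbb E\,G(K')\ge G(K)+\frac{\varepsilon^2}{50}\sum_k\mathbb E\|B_k'-B_k\|_2^2 .
$$

*Proof.* For $\mathbf I\le Q\le2\mathbf I$, put $R=\rho_kA_k+Q\ge\frac54Q$. The second derivative of $\log\det R-\log\det Q$ with respect to $Q$, in direction $H$, is
$$
\operatorname{tr}(HQ^{-1}HQ^{-1})-\operatorname{tr}(HR^{-1}HR^{-1}).
$$
By (P3), this is at least $(1-\frac{16}{25})\frac14\operatorname{tr}H^2$. Apply Taylor's theorem between $\mathbf I+\varepsilon B_k$ and $\mathbf I+\varepsilon B_k'$, and take expectations. ∎

Now consider regime 1. In a cell $\mathcal U_c=\{i,j\}$ we have $E_i+E_j=\mathbf I$ and $\eta_i=\eta_j$. Diagonalize $E_i=\sum_le_lu_lu_l^T$, and form the random projection $\Pi=\sum_l\xi_lu_lu_l^T$, where the $\xi_l$ are independent Bernoulli$(e_l)$ variables. Set
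$$
K_i'=A_c^{1/2}\Pi A_c^{1/2},\qquad K_j'=A_c^{1/2}(\mathbf I-\Pi)A_c^{1/2}. \tag{7}
$$
Do this independently in all two-user cells. The matrix $H=K_i'-K_i$ has mean zero, and $\mathbb E\|H\|_2^2\ge\frac14\mathbb E\|\Pi-E_i\|_2^2=\eta_i/4$. Its contribution to $B_k'-B_k$ is $g_{ki}Hg_{ki}^T-g_{kj}Hg_{kj}^T$, whose norm is at least $|a_{ki}-a_{kj}|\,\|H\|_2$. The variances from different cells add, so Lemma 4 gives
$$
\mathbb E\,G(K')\ge G(K)+\frac{\varepsilon^2\delta}{400}\sum_i\eta_i .
$$
If $\varepsilon\le\delta/(400\kappa_0)$, then (6) and (5) yield
$$
F(X)\le\mathbb E\,G(K')\le R_{\rm vec}. \tag{8}
$$
This proves Theorem 1 in regime 1. Regime 2 is treated in Appendix C.

### C. Sub-optimality of TDMA-TIN

Call a tuple $E$ *flat* if $\tau(E_i)=p_i$ for all $i$ and $\sum_{i\in\mathcal U_k}E_i=\mathbf I$ for all $k$. These are the optimal tuples in the absence of interference. Define
$$
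\Omega(E)=\sum_k\Big\|\sum_ig_{ki}E_ig_{ki}^T-b_k\mathbf I\Big\|_2^2 .
$$
Let $\omega$ be the supremum of $\Omega$ over flat tuples of all sizes, and $\omega_0$ its supremum over scalar flat tuples.

**Theorem 2.** *For every uplink,*
$$
C_\Sigma=R_{\rm naive}+\frac{\varepsilon^2}4\,\omega+O(L\varepsilon^3),\qquad
R_{\rm TDMA}=R_{\rm naive}+\frac{\varepsilon^2}4\,\omega_0+O(L\varepsilon^3),
$$
*where the implied constants depend only on $m$.*

*Proof.* See Appendix D. ∎

**Remark 1.** For a real channel,
$$
\Omega(E)=\sum_{i,j}\Big(\sum_ka_{ki}a_{kj}\Big)\big(\tau(E_iE_j)-p_ip_j\big).
$$
A flat tuple is a family of quantum measurements, one per cell, whose outcomes are the users. If two parties measure a maximally entangled state, they obtain outcomes $i$ and $j$ with probability $\tau(E_iE_j)$. Diagonal tuples are local hidden-variable strategies, with the time slot as the hidden variable. In this sense, $\omega$ and $\omega_0$ are the quantum and classical values of a Bell functional with prescribed marginals.

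**Corollary 1.** *Consider a real uplink in which each cell $c$ has two users $i,j$ with $p_i=p_j$. Let $\mathbf D$ have entries $d_{kc}=(a_{ki}-a_{kj})/2$. Then*
$$
\omega_0=\max_{s\in\{\pm1\}^L}|\mathbf Ds|^2,\qquad
\omega=\max\{\operatorname{tr}(\mathbf DM\mathbf D^T):M\ge0,\ M_{cc}=1\ \forall c\}\le\frac\pi2\,\omega_0 .
$$

*Proof.* Write $E_i,E_j=(\mathbf I\pm O_c)/2$, where $\|O_c\|\le1$ and $\tau(O_c)=0$. Then $\Omega=\operatorname{tr}(\mathbf DM\mathbf D^T)$ for the Gram matrix $M_{cc'}=\tau(O_cO_{c'})$. Raising its diagonal to one cannot decrease this trace.

Conversely, let $M$ be the Gram matrix of unit vectors $v_c$. Following Tsirelson [18], take $O_c=\sum_rv_{c,r}\Gamma_r$, where the $\Gamma_r$ are anticommuting traceless real symmetric involutions. These matrices realize $M$.

For diagonal $O_c$, convexity bounds $\Omega$ by $\max_s|\mathbf Ds|^2$, and $O_c=\operatorname{diag}(s_c,-s_c)$ attains this bound. The last inequality is Nesterov's $\pi/2$ theorem [19]. ∎

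**Example.** Take three cells in a ring. One user of cell $c$ interferes only with cell $c+1$ and the other only with cell $c-1$, both with gain $1/2$ and $p_i=1/2$. Then
$$
\Omega=\frac1{64}\sum_{c<c'}\|O_c-O_{c'}\|_2^2 .
$$
Three signs give $\omega_0=8/64$, while three unit vectors at mutual angles of $120^\circ$ give $\omega=9/64$. Therefore $C_\Sigma-R_{\rm TDMA}=\varepsilon^2/256+O(\varepsilon^3)$. The optimal flat tuple works on pairs of channel uses. The two users of a cell take orthogonal directions, and these directions turn by $60^\circ$ from one cell to the next.

The supremum over $N$ in regime 1 cannot be removed in general.

**Corollary 2.** *No algorithm, given a rational tolerance and a real uplink in regime 1 with rational $\rho_k,p_i,\varepsilon,a_{ki}$, computes $C_\Sigma$ within that tolerance.*

*Proof.* This follows from Theorem 2 and the theorem MIP\*=RE [20]. See Appendix E. ∎

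## IV. TIN in the Gaussian PIMAC

We now take $\mathcal U_1=\{1,3\}$ and $\mathcal U_2=\{2\}$, so that $\delta=(a_{21}-a_{23})^2$.

### A. TIN Optimality

For the real PIMAC, Theorem 1 already gives the single-letter formula $C_\Sigma=R_{\rm TDMA}$ in regime 2. The complex PIMAC also has a finite-dimensional formula.

**Theorem 3.** *The sum-capacity of the complex PIMAC in regime 1 is*
$$
C_\Sigma=\max\sum_{l=1}^4q_lG(K^{(l)}).
$$
*The maximum is over probability vectors $q$ and tuples $K^{(l)}$ of real $4\times4$ covariance matrices with $\sum_lq_l\tau(K_i^{(l)})\le p_i$ for all $i$.*

*Proof.* See Appendix F. ∎

### B. Sub-optimality of TDMA-TIN and of Gaussian inputs

Let $\varphi$ be the phase difference between $g_{21}$ and $g_{23}$, with $\varphi=0$ if one of them vanishes.

**Corollary 3.** *For the complex PIMAC,*
$$
\omega_0=p_1p_3(a_{21}-a_{23})^2,\qquad \omega=\omega_0+2a_{21}a_{23}\min\{p_1,p_3\}\sin^2\varphi .
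$$
*If $a_{21}\ne a_{23}$ and $\varepsilon$ is small enough, then TDMA-TIN achieves the sum-capacity if and only if $\sin\varphi=0$.*

*Proof.* Let $J$ be the matrix of multiplication by $\sqrt{-1}$. For a flat tuple, put $s=\tau(E_1E_3)\ge0$ and $r=\tau(E_1JE_3J^T)\le\min\{p_1,p_3\}$. Since $E_1E_3$ is symmetric and $J$ is antisymmetric, $\tau(E_1E_3J)=0$. Expanding $\Omega$ gives
$$
\Omega=p_1p_3(a_{21}-a_{23})^2-s\,(a_{21}^2+a_{23}^2-2a_{21}a_{23}\cos^2\varphi)+2a_{21}a_{23}\,r\sin^2\varphi .
$$
Scalar tuples have $r=s$, and time division gives $s=0$. This determines $\omega_0$.

For $\omega$, assign the real axis to user 1 and the imaginary axis to user 3 in a fraction $2\min\{p_1,p_3\}$ of the symbols. Give the remaining symbols to the user with the larger $p_i$. Then $s=0$ and $r=\min\{p_1,p_3\}$. Irrational fractions are reached in the limit.

The last claim follows from regime 2 of Theorem 1 and from Theorem 2. ∎

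The gain over TDMA-TIN comes from asymmetric complex signaling [23], which [1] also uses in a special case at high SNR. The next proposition shows that the assumption $\delta>0$ cannot be dropped. Its proof uses a perturbation in the spirit of [24].

**Proposition 1.** *The real PIMAC with $p_1=p_3$ and $g_{23}=-g_{21}\ne0$ has $C_\Sigma>R_{\rm vec}$.*

*Proof.* Here $G$ depends on $K_1$ and $K_3$ only through their sum. It is therefore an achievable sum-rate of the two-user IC obtained by merging these users. Since $2\sqrt\varepsilon(1+\varepsilon)\le1$ and $\rho_k\ge1$, this IC has noisy interference [2]–[4]. Hence $R_{\rm vec}=R_{\rm naive}$.

Let $\gamma$ be the $\mathcal N(0,1/2)$ density, and let $f\ne0$ be continuous, bounded, and odd, with $\int xf\gamma\,dx=0$. For small $s$, give $X_1$ and $X_3$ the densities $(1+sf)\gamma$ and $(1-sf)\gamma$, and keep $X_2$ standard Gaussian. The means and variances do not depend on $s$. Thus i.i.d. coding achieves
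$$
R_{\rm naive}-\mathcal D(Y_1)-\mathcal D(Y_2)+\mathcal D(V_2).
$$
Let $\xi=f(X_1)-f(X_3)$, and let $\mathbb E_0$ denote expectation at $s=0$. Each of these three variables $Y$ has likelihood ratio $1+s\,\mathbb E_0[\xi|Y]+O(s^2)$, uniformly. Hence
$$
\mathcal D(Y)=\frac{s^2}2\,\mathbb E_0\big[\mathbb E_0[\xi|Y]^2\big]+O(s^3).
$$
By symmetry, $\mathbb E_0[\xi|Y_1]=0$ and $\mathbb E_0[\xi|V_2]=2\,\mathbb E_0[f(X_1)|V_2]$. The latter is nonzero because Gaussian smoothing is injective. Conditioning it on $Y_2$ gives $\mathbb E_0[\xi|Y_2]$. This has strictly smaller norm, since the Gaussian pair $(V_2,Y_2)$ has maximal correlation less than one. So the rate exceeds $R_{\rm naive}$ for small $s\ne0$. ∎

### C. Discussion

The sub-optimality found in [1], [9] under weak interference comes from the choice of inputs. In regimes 1 and 2, receivers that treat interference as noise lose nothing once the covariances are chosen correctly.

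Two limitations should be stated. First, the constants have not been optimized, and the proof gives $c_0$ of order $10^{-10}$. Our regimes thus lie well below the noise level, whereas [1] studies interference above it. Second, when some cell has three or more users and the uplink is outside regime 2, we prove optimality only up to $O(\varepsilon^3)$ per cell.

## V. Conclusions

We obtained the exact sum-capacity of weakly coupled uplinks with at most two users per cell, and of two real cells with any number of users. In both cases, TIN with Gaussian codebooks is optimal when the users of a cell differ in the interference they cause. For all uplinks, the second-order term of the sum-capacity is a matrix optimization whose diagonal restriction is TDMA-TIN. Time division is therefore the right way to share a cell in a two-cell real network, but it can fail with complex gains or with three cells.

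## Appendix A: Proof of Lemma 1

Let $X_i^0$ be the given inputs. Maximize $F$ over inputs $X_i=T_iX_i^0+W_i$ that satisfy the power constraints, where $T_i$ is a matrix and the $W_i\sim\mathcal N(0,\Sigma_i)$ are independent. A maximizer exists, because we may take $T_i$ to vanish on the kernel of $\operatorname{Cov}X_i^0$, and the feasible set is then compact.

All outputs are finite Gaussian mixtures, so $F$ is smooth in $(T_i,\Sigma_i)$. The constraints are convex and satisfy Slater's condition. Hence there are multipliers $\lambda_i\ge0$, vanishing on slack constraints, such that $NF-\frac12\sum_i\lambda_i\operatorname{tr}K_i$ has nonpositive derivative along every variation that keeps $\Sigma_i\ge0$.

For an output $Y$ with density $p$, let $\psi=-\nabla\log p(Y)=\mathbb E[Z|Y]$ and $\Phi(Y)=\mathbb E\psi\psi^T$. Recall that
$$
(\operatorname{Cov}Y)^{-1}\le\Phi\le\mathbf I,\qquad \mathbb E\,Y\psi^T=\mathbf I,\qquad \mathbb E\,Z\psi^T=\Phi .
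$$
At $s=0$, the entropy $h(Y+s\Xi)$ has derivative $\mathbb E\,\Xi^T\psi$. Adding independent $\mathcal N(0,s\Sigma)$ noise gives derivative $\frac12\operatorname{tr}(\Sigma\Phi)$.

Fix a cell $c$ and an orthogonal projection $\Pi\ne0$. Write
$$
\langle M\rangle=\frac{\operatorname{tr}(\Pi M)}{\operatorname{tr}\Pi},\qquad \sigma=\frac1{\rho_c}\le1,\qquad \lambda=\min_{i\in\mathcal U_c}\lambda_i .
$$

First add $\mathcal N(0,s\Pi)$ noise to the user attaining $\lambda$. The other receivers together contribute at least $-\frac\varepsilon2\operatorname{tr}\Pi$ to the derivative. Therefore
$$
\lambda+\varepsilon\ge\rho_c\langle\Phi(Y_c)\rangle\ge\frac1{\sigma+\langle A_c\rangle+\varepsilon\langle B_c\rangle}. \tag{9}
$$

Next multiply all inputs of cell $c$ by $\mathbf I+s\Pi$, where $s$ may have either sign. At receiver $c$, use $\sqrt{\rho_c}S_c=Y_c-Z_c-(V_c-Z_c)$. At another receiver $k$, Cauchy–Schwarz bounds the contribution of user $i$ to the derivative of each of $h(Y_k)$ and $h(V_k)$ by $|g_{ki}|\sqrt{\varepsilon\langle K_i\rangle}\operatorname{tr}\Pi$ in absolute value. With (2), this gives
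$$
\lambda\langle A_c\rangle\le1-\langle\Phi(Y_c)\rangle+\sqrt{\varepsilon\langle B_c\rangle}+2\sqrt{m\varepsilon\langle A_c\rangle}. \tag{10}
$$

We now make three choices of $\Pi$.

*The identity.* Here $\langle A_c\rangle,\langle B_c\rangle\le1$, so (9) gives $\lambda\ge0.45$. All power constraints are therefore tight, and $\langle A_c\rangle=1$. Then (10) and the second inequality in (9) give
$$
\lambda\le\frac1{1+\sigma}+\varepsilon+3\sqrt{m\varepsilon}. \tag{11}
$$

*A top eigenvector.* Let $\mu=\max_k\|A_k\|$ be attained in cell $c$, and note that $\|B_k\|\le\mu$ for all $k$. Then (10) gives $0.45\mu\le1+3\sqrt{m\varepsilon\mu}$. By (3), $\mu\le3$.

*A bottom eigenvector of any $A_c$.* Now (9) and (11) give $\langle A_c\rangle\ge1-11\varepsilon-12\sqrt{m\varepsilon}\ge\frac12$.

For scalar Gaussian inputs, maximize over scalar tuples instead. The same proof applies, with the projection onto one symbol in the last two choices. ∎

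## Appendix B: Proof of Lemma 3

The matrices $K_1$ and $K_2$ commute. Put $\eta=\operatorname{tr}(K_1K_2)$ and $u=2t$. For $j=1,2$, define
$$
U_j=\sqrt uX_j+Z_j,\quad \Gamma_j=\operatorname{Cov}(X_j|U_j),\quad \Lambda_j=K_j(\mathbf I+uK_j)^{-1},\quad \Delta_j=\Gamma_j-\Lambda_j .
$$
Here $\Gamma_j$ is a random matrix and $\Lambda_j$ is the error covariance of the best linear estimator. Thus $\Delta_j\ge-\mathbf I$ and $\mathbb E\Delta_j\le0$. We use the convex function $\chi(x)=x^2/(1+|x|)$.

*Step 1: the conditional covariances concentrate.* Let $Y=\sqrt{\theta/2}\,S+Z$ and $R=X_1-K_1S$. The vector $R$ is uncorrelated with $S$ and has covariance $K_1K_2$. Since $|X_1|^2\le2|S|^2+2|R|^2$ and $2u\le\theta/2$, we have the inequality of quadratic forms
$$
\tfrac\theta2|S|^2+u|X_1|^2\le\theta|S|^2+2u|R|^2 .
$$
By (P1), $\mathcal D(Y,U_1)\le\mathcal D(\sqrt\theta S+Z,\sqrt{2u}R+Z')$. The right side is the Gaussian mutual information between $(X_1,X_2)$ and this pair, minus the true one. The former is at most $\frac N2\log(1+\theta)+u\eta$, and the latter is at least $I(S;\sqrt\theta S+Z)$. Hence
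$$
\mathcal D(Y,U_1)\le d:=D_S(\theta)+2t\eta. \tag{12}
$$

On the other hand, $\operatorname{Cov}(Y|U_1)=\Sigma+\frac\theta2\Delta_1$, where $\Sigma=\mathbf I+\frac\theta2(K_2+\Lambda_1)$ lies between $\mathbf I$ and $\frac32\mathbf I$. Put $\tilde\Delta=\frac\theta2\Sigma^{-1/2}\Delta_1\Sigma^{-1/2}$. The chain rule and the maximum-entropy bound give
$$
2\,\mathcal D(Y,U_1)\ge-\mathbb E\log\det(\mathbf I+\tilde\Delta)\ge-\operatorname{tr}\mathbb E\tilde\Delta+\tfrac12\mathbb E\operatorname{tr}\chi(\tilde\Delta),
$$
because $x-\log(1+x)\ge\chi(x)/2$ for $x>-1$.

By Ostrowski's congruence theorem, each eigenvalue of $\tilde\Delta$ is the corresponding eigenvalue of $\Delta_1$ times a factor in $[\theta/3,\theta/2]$. Also, $\chi(\gamma x)\ge\gamma^2\chi(x)$ for $0\le\gamma\le1$. So the right side is at least
$$
\frac\theta3\operatorname{tr}(-\mathbb E\Delta_1)+\frac{\theta^2}{18}\mathbb E\operatorname{tr}\chi(\Delta_1).
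$$
The same argument applies to $X_2$. With (12), we obtain
$$
\operatorname{tr}(-\mathbb E\Delta_j)+2\,\mathbb E\operatorname{tr}\chi(\Delta_j)\le72d/\theta^2,\qquad j=1,2. \tag{13}
$$

*Step 2: interpolation from separate observations to the sum.* Let $X=(X_1,X_2)$. For $0\le r\le1$, put
$$
H=\begin{pmatrix}0&\mathbf I\\ \mathbf I&0\end{pmatrix},\qquad Y_r=\sqrt t\,(\mathbf I+rH)^{1/2}X+Z,\qquad f(r)=I(X;Y_r).
$$
Then $f(0)=\sum_jI(X_j;\sqrt tX_j+Z_j)$ and $f(1)=I(S;\sqrt tS+Z)$. Let $\Gamma^{(r)}=\operatorname{Cov}(X|Y_r)$. The gradient and Hessian formulas for Gaussian channels [14] give, for $r<1$,
$$
f'(r)=\frac t2\,\mathbb E\operatorname{tr}(H\Gamma^{(r)}),\qquad f''(r)=-\frac{t^2}2\,\mathbb E\operatorname{tr}(H\Gamma^{(r)}H\Gamma^{(r)}).
$$
By independence, $\Gamma^{(0)}$ is block diagonal, so $f'(0)=0$.

Since $t(\mathbf I+rH)\le u\mathbf I$, we can generate $Y_r$ from $(U_1,U_2)$ and independent noise. The law of total covariance then gives
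$$
\Gamma^{(r)}\ge\operatorname{diag}(\bar\Gamma_1,\bar\Gamma_2),\qquad \bar\Gamma_j=\mathbb E[\Gamma_j|Y_r].
$$
By (P3), $-f''(r)\ge t^2\,\mathbb E\operatorname{tr}(\bar\Gamma_1\bar\Gamma_2)$.

Write $\bar\Gamma_j=\Lambda_j+\bar\Delta_j$. For $x,y\ge-1$, we have $xy\ge-2\chi(x)-2\chi(y)$. It suffices to check this for $x>0>y$. There, use $x|y|\le(x^2+y^2)/2$ if $x\le1$, and $x|y|\le x\le2\chi(x)$ otherwise.

The squared inner products between two orthonormal bases form a doubly stochastic matrix. Expanding in the eigenbases of $\bar\Delta_1$ and $\bar\Delta_2$ therefore gives
$$
\operatorname{tr}(\bar\Delta_1\bar\Delta_2)\ge-2\operatorname{tr}\chi(\bar\Delta_1)-2\operatorname{tr}\chi(\bar\Delta_2).
$$
By Jensen's inequality, $\mathbb E\operatorname{tr}\chi(\bar\Delta_j)\le\mathbb E\operatorname{tr}\chi(\Delta_j)$. Moreover, $\operatorname{tr}(\Lambda_1\mathbb E\Delta_2)\ge\operatorname{tr}\mathbb E\Delta_2$, and likewise with the indices exchanged. Finally, $\operatorname{tr}(\Lambda_1\Lambda_2)\ge\eta/(1+t)^2\ge(1-2t)\eta$. So (13) yields
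$$
\mathbb E\operatorname{tr}(\bar\Gamma_1\bar\Gamma_2)\ge(1-2t)\eta-144d/\theta^2 .
$$
Integrating twice,
$$
f(0)-f(1)\ge\frac{t^2}2\big[(1-2t)\eta-144d/\theta^2\big].
$$

*Step 3: comparison with Gaussian inputs.* For Gaussian inputs, the same difference is
$$
\frac12\log\det\Big(\mathbf I+\frac{t^2K_1K_2}{1+t}\Big)\le\frac{t^2\eta}2 .
$$
Subtracting,
$$
D_{X_1}(t)+D_{X_2}(t)-D_S(t)\le t^3\eta+\frac{72t^2d}{\theta^2}\le\frac{9t}\theta D_S(\theta)+\frac{145t^3}{\theta^2}\eta .
$$
Now apply (P2) to $(\sqrt\theta S+Z)/\sqrt{1+\theta}$, with weight $\frac{t(1+\theta)}{\theta(1+t)}$, and a standard Gaussian vector. This gives $D_S(t)\le(2t/\theta)D_S(\theta)$ and completes the proof. ∎

## Appendix C: Converse of Theorem 1 in Regime 2

Start from (6). Write $a_i$ for the squared cross gain of user $i$, and put $M_c=\sum_{i\in\mathcal U_c}a_iK_i$. By the phase assumption, the interference covariance $B_k$ at the other receiver is orthogonally similar to $M_c$.

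Let $\alpha_{c,l}$ and $\beta_{c,l}$ be the eigenvalues of $A_c$ and $M_c$, both in increasing order for $c=1$ and both in decreasing order for $c=2$. Fiedler's inequality [16] bounds the determinant of a sum of two positive semidefinite matrices by the product of the sums of their oppositely ordered eigenvalues. Nair and Ng [15] used it in this way for the IC. It gives
$$
G(K)\le\frac1{2N}\sum_l\Big[\log\Big(1+\frac{\rho_1\alpha_{1,l}}{1+\varepsilon\beta_{2,l}}\Big)+\log\Big(1+\frac{\rho_2\alpha_{2,l}}{1+\varepsilon\beta_{1,l}}\Big)\Big]. \tag{14}
$$

*A scalar tuple attaining (14).* Fix a cell and drop its index. For $x\ge0$, we have $M\le xA+P$ with $P=\sum_i(a_i-x)^+K_i\ge0$. The $l$-th eigenvalue of $xA+P$ is thus at least $\max\{\beta_l,x\alpha_l\}$. Summing over $l$,
$$
\frac1N\sum_l(\beta_l-x\alpha_l)^+\le\sum_ip_i(a_i-x)^+,
$$
with equality at $x=0$. Hence the distribution with masses $\alpha_l/N$ at the points $\beta_l/\alpha_l$ precedes, in the convex order, the distribution with masses $p_i$ at the points $a_i$.

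By the martingale coupling theorem [17], there are probability vectors $\pi_l$ on the users with
$$
\sum_i\pi_{l,i}a_i=\frac{\beta_l}{\alpha_l},\qquad \frac1N\sum_l\alpha_l\pi_{l,i}=p_i .
$$
Let $\bar K$ be the scalar tuple on $N$ symbols that gives user $i$ power $\alpha_l\pi_{l,i}$ in symbol $l$. It is regular, and $G(\bar K)$ equals the right side of (14).

*The gain from time division.* In symbol $l$, give the whole power $\alpha_l$ to a single user drawn from $\pi_l$. Call the resulting random tuple $K'$. Since $\alpha_l\ge\frac12$, the cell's contribution to the variance in Lemma 4 is
$$
\frac1N\sum_l\alpha_l^2\operatorname{Var}_{\pi_l}(a)\ge\frac12\Big[\sum_ip_ia_i^2-\frac1N\sum_l\frac{\beta_l^2}{\alpha_l}\Big]\ge\frac v2,
$$
where $v=\sum_ip_ia_i^2-\tau(M^2A^{-1})$. The last step is the rearrangement inequality for traces. Therefore
$$
R_{\rm TDMA}\ge G(K)+\frac{\varepsilon^2}{100}(v_1+v_2). \tag{15}
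$$

*The overlap is bounded by $v$.* Put $T=MA^{-1}$, so that $\|T\|\le6$. Expanding the squares shows that
$$
\sum_j\mathbb E|(T-a_j\mathbf I)X_j|^2=Nv .
$$
Let $\ell_i$ be the Lagrange polynomial equal to one at $a_i$ and zero at the other $a_j$ of the cell. Write $\ell_i(x)-\ell_i(a_j)=q_{ij}(x)(x-a_j)$. Then
$$
\ell_i(T)S-X_i=\sum_jq_{ij}(T)(T-a_j\mathbf I)X_j .
$$
The norms $\|q_{ij}(T)\|$ are at most a number $\kappa$ that depends only on $m$ and the smallest gap between the $a_j$. So $\mathbb E|\ell_i(T)S-X_i|^2\le\kappa^2Nv$.

The best linear estimate of $X_i$ from $S$ has error $\operatorname{tr}(K_i-K_iA^{-1}K_i)\ge N\eta_i/2$. Hence $\eta_i\le2\kappa^2v$. Comparing (6) with (15) gives $F(X)\le R_{\rm TDMA}$ whenever $200\,m\kappa_0\kappa^2\varepsilon\le1$. ∎

## Appendix D: Proof of Theorem 2

Implied constants depend only on $m$. We begin with two observations.

First, by (2), tuples with operator norms at most 3 satisfy
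$$
|\Omega(K)-\Omega(K')|\le6\sum_i\|K_i-K_i'\|_1 .
$$

Second, traces can be *corrected*. Suppose the matrices $M_i\ge0$ of one cell have $\sum_i\tau(M_i)=1$. Scale down those with $\tau(M_i)>p_i$ to trace $p_i$. Distribute the sum of the removed parts among the others in proportion to their deficits. This preserves $\sum_iM_i$, makes the traces equal to $p_i$, and moves $M_i$ by $|\tau(M_i)-p_i|$ in $\|\cdot\|_1$.

For a regular tuple $K$, put
$$
H_k=\frac{\rho_k(A_k-\mathbf I)+\varepsilon(B_k-b_k\mathbf I)}{1+\rho_k+\varepsilon b_k}.
$$
This matrix has trace zero and spectrum in $[-\frac12,2]$. Since $B_k-b_k\mathbf I$ also has trace zero, expanding the denominators of (4) gives
$$
G(K)=R_{\rm naive}+\frac{\varepsilon^2}4\Omega(K)+\frac12\sum_k\tau\big(\log(\mathbf I+H_k)\big)+O(L\varepsilon^3). \tag{16}
$$
Moreover, $-\|H_k\|_2^2\le\tau(\log(\mathbf I+H_k))\le-\frac16\|H_k\|_2^2$.

*Upper bound.* We have $\|A_k-\mathbf I\|_2\le3\|H_k\|_2+3\varepsilon$ and $\|A_k^{-1/2}K_iA_k^{-1/2}-K_i\|_1\le3\|A_k-\mathbf I\|_2$. Correcting the traces of the matrices $A_k^{-1/2}K_iA_k^{-1/2}$ produces a flat tuple. Hence
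$$
\Omega(K)\le\omega+\sum_kO(\|H_k\|_2+\varepsilon).
$$
Insert this in (16), and note that $O(\varepsilon^2)\|H_k\|_2-\frac1{12}\|H_k\|_2^2\le O(\varepsilon^4)$. Thus $G(K)\le R_{\rm naive}+\varepsilon^2\omega/4+O(L\varepsilon^3)$. By (6), the same bound holds for $C_\Sigma$.

*Lower bound.* Let $E$ be flat, with interference covariances $B_k(E)$. Water-fill by setting
$$
A_k=\mathbf I-\frac{\varepsilon}{\rho_k}\big(B_k(E)-b_k\mathbf I\big).
$$
Obtain $K$ by correcting the traces of $A_k^{1/2}E_iA_k^{1/2}$. Then $K$ is regular, $\|K_i-E_i\|_1=O(\varepsilon)$, and
$$
H_k=\frac{\varepsilon\,\big(B_k(K)-B_k(E)\big)}{1+\rho_k+\varepsilon b_k}.
$$
So $\|H_k\|_2^2\le\|H_k\|\,\|H_k\|_1=O(\varepsilon^3)$. Now (16) gives $G(K)\ge R_{\rm naive}+\varepsilon^2\Omega(E)/4-O(L\varepsilon^3)$.

Both constructions preserve scalar tuples. With the last statement of Lemma 1, they give the expansion of $R_{\rm TDMA}$. ∎

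## Appendix E: Proof of Corollary 2

We use MIP\*=RE [20] in its synchronous form; see [21, Sec. 3]. From a Turing machine, one can compute finite sets $\mathcal X,\mathcal A$ and rational weights $w_{jj'}\ge0$, for $j,j'\in\mathcal X\times\mathcal A$, with the following property. Consider
$$
\operatorname{val}(E)=\sum_{j,j'}w_{jj'}\tau(E_jE_{j'})
$$
over matrices $E_{x,a}\ge0$ of any size with $\sum_aE_{x,a}=\mathbf I$ for all $x$. Its supremum is $1$ if the machine halts, and at most $1/2$ otherwise. Real matrices suffice, by doubling the size.

For arbitrary $0\le E_j\le\mathbf I$, put $T_x=\sum_aE_{x,a}$ and
$$
\Psi(E)=\operatorname{val}(E)-\lambda\sum_x\|T_x-\mathbf I\|_2^2-\mu\sum_j\tau(E_j-E_j^2),
$$
where $\lambda,\mu\ge0$. In the halting case, the value $1$ is approached by projections, so $\sup\Psi\ge1$.

In the other case, conjugate each $E_{x,a}$ by $\max\{T_x,\mathbf I\}^{-1/2}$, and add $(\mathbf I-T_x)^+$ to one of them. This restores the constraints and moves $E_{x,a}$ by at most $3\|T_x-\mathbf I\|_2$. Hence
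$$
\operatorname{val}(E)\le\frac12+\kappa\sum_x\|T_x-\mathbf I\|_2,\qquad \kappa=6\sum_{j,j'} w_{jj'} .
$$
Choosing $\lambda=|\mathcal X|\kappa^2$ gives $\sup\Psi\le3/4$.

Write $\Psi$ as $\sum_{j,j'}M_{jj'}\tau(E_jE_{j'})$ plus an affine function of the traces $p_j=\tau(E_j)$, with $M$ symmetric. Choose a rational $\mu$ so large that $M$ is positive definite. Then $M=\mathbf D^T\mathbf D$ for a computable rectangular rational matrix $\mathbf D=(d_{kj})$. To find it, diagonalize the form over $\mathbb Q$ and write each coefficient as a sum of rational squares.

Build a real uplink with all $\rho_k=1$. Each index $j$ gives a two-user cell with powers $p_j$ and $1-p_j$. Each row $k$ of $\mathbf D$ gives a single-user cell, whose receiver hears the two users of cell $j$ with squared gains $\gamma d_{kj}^+$ and $\gamma(-d_{kj})^+$. All other cross gains are zero, and the rational number $\gamma>0$ is small enough for (2). Then $\delta=\gamma^2\min_jM_{jj}>0$ and
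$$
\Omega=\gamma^2\Big[\sum_{j,j'}M_{jj'}\tau(E_jE_{j'})-p^TMp\Big].
$$
So the supremum of $\Psi$ at fixed $p$ equals $\omega/\gamma^2$ plus a known polynomial in $p$. By the trace correction of Appendix D, this supremum is Lipschitz in $p$ with a computable constant.

Suppose the algorithm existed. Running it with small $\varepsilon$ and using Theorem 2, we could compute $\omega$ to any accuracy. Doing so on a fine grid of $p$, we could compute $\sup\Psi$ within $1/10$. This would decide the halting problem. ∎

## Appendix F: Proof of Theorem 3

Achievability follows from (5). By (7) and (8), it suffices for the converse to consider time sharing among tuples
$$
K_1=M\Pi M,\qquad K_3=M(\mathbf I-\Pi)M,\qquad K_2=A_2,
$$
where $M=A_1^{1/2}$, $\Pi$ is a projection, and $\frac12\mathbf I\le A_k\le3\mathbf I$. Fix $\Pi$.

*Concavity.* Move along $A_k+sH_k$, denote derivatives in $s$ by dots, and put $h^2=\|H_1\|_2^2+\|H_2\|_2^2$. We have
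$$
M\dot M+\dot MM=H_1,\qquad M\ddot M+\ddot MM=-2\dot M^2 .
$$
The inverse of $P\mapsto MP+PM$ is $P\mapsto\int_0^\infty e^{-uM}Pe^{-uM}du$. It is a contraction in $\|\cdot\|_1$ and in $\|\cdot\|_2$, because $M\ge\mathbf I/2$. It follows that $\|\dot B_k\|_2\le4h$ and $\|\ddot B_k\|_1\le9h^2$.

Since $\mathbf I+\rho_kA_k+\varepsilon B_k\le5\rho_k\mathbf I$, differentiating (4) twice gives
$$
2\ddot G\le\sum_{k=1}^2\Big[-\frac1{25}\Big\|H_k+\frac{\varepsilon}{\rho_k}\dot B_k\Big\|_2^2+2\varepsilon\|\ddot B_k\|_1+\varepsilon^2\|\dot B_k\|_2^2\Big]\le\Big(40\varepsilon-\frac1{25}\Big)h^2\le0 .
$$
Thus $G$ is concave in $(A_1,A_2)$. The three powers $\tau(A_1\Pi)$, $\tau(A_1(\mathbf I-\Pi))$, and $\tau(A_2)$ are linear in $(A_1,A_2)$.

*Invariant blocks.* As in Jordan's lemma on two projections, $\mathbb R^N$ splits orthogonally into subspaces of dimension at most four that are invariant under $\Pi$ and under $J$, the multiplication by $\sqrt{-1}$. This is clear if $\Pi=0$. Otherwise, let $v$ be an eigenvector of the symmetric matrix $\Pi J\Pi J\Pi$ in the range of $\Pi$. The span of $v$, $Jv$, $\Pi Jv$, and $J\Pi Jv$ is invariant under $\Pi$ and $J$. So is its orthogonal complement, and we continue by induction.

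*Averaging.* Let $O$ act as $\pm1$ on each of these blocks. It commutes with $\Pi$ and with all channel gains. Hence replacing each $A_k$ by $OA_kO$ changes neither $G$ nor the powers. Averaging over the signs makes $A_1$ and $A_2$, and therefore all $K_i$, block diagonal. By concavity, it does not decrease $G$.

Each block is a complex subspace of dimension one or two. After a unitary change of basis, the scheme is a time sharing of one-symbol and two-symbol tuples, and a one-symbol tuple can be repeated twice. The weights obey three power constraints and one normalization, so four blocks suffice. Finally, the matrices are bounded by $3\mathbf I$, so the maximum is attained. ∎
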